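\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\AGL}{\mathrm{AGL}}

\title{Irreducible polynomials whose local factors are small everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n>1$ and every global field $F$, there is an irreducible polynomial of degree $n$ over $F$ whose irreducible factors over all completions have degree at most $D(n)$, a number defined by ordering the prime factors of $n$. For almost all $n$ this bound is exactly the best possible. It is $n^{o(1)}$ if and only if the largest prime factor of $n$ is $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Guralnick, Schacher and Sonn \cite{GSS}, starting from quartic examples of Hilbert, proved that in every composite degree $n$ and over every global field there is an irreducible polynomial which becomes reducible over all completions. (For reducibility mod $p$, see also Brandl \cite{Br}.) The local factors in their examples can be very large. If $n$ is even and squarefree, their Galois group contains an element with two cycles of length $n/2$, so at infinitely many primes there are only two factors. We will find out how much further an irreducible polynomial can be made to split.

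Let $F$ be a global field and $n>1$, and consider the separable irreducible polynomials $f\in F[x]$ of degree $n$. Let $d_F(n)$ be the least $d$ such that, for some $f$, all irreducible factors over all completions of $F$ have degree at most $d$. Let $c_F(n)$ be the greatest $c$ such that some $f$ has at least $c$ irreducible factors over every completion. Clearly $c_F(n)\ge n/d_F(n)$. The theorem of \cite{GSS} says that $d_F(n)<n$, or equivalently $c_F(n)\ge2$, precisely when $n$ is composite.

The degrees of the local factors are the orbit lengths of a decomposition group on the roots. By Chebotarev's density theorem every cyclic subgroup of the Galois group is a decomposition group, so we need transitive groups in which all cycles are short. In particular $d_F(n)\ge P(n)$, the largest prime factor of $n$.

The answer involves partially ordered sets. Recall that $j$ \emph{covers} $i$ if $i\prec j$ and nothing lies strictly between them. Call a subset \emph{independent} if none of its members covers another. For squarefree $n$ put
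\[
D(n)=\min_{\prec}\ \max_{S\text{ independent}}\ \prod_{p\in S}p,
\]
where $\prec$ runs over the partial orders on the set of primes dividing $n$. The definition is extended to all $n$ in Section 2. For example, let $n$ be a product of five primes close to $P$. They can be ordered so that the covering pairs form a pentagon, and $D(n)$ is about $P^2$, whereas the construction of \cite{GSS} gives about $P^4$.

We will prove (Theorems \ref{upper} and \ref{almost}) that over every global field
\[
d_F(n)\le D(n)\ \text{ for all }n,\qquad d_F(n)=D(n)\ \text{ for almost all }n.
\]
Here ``almost all'' means outside a set of density zero, which does not depend on $F$. The same polynomials have, up to a constant factor, the largest possible number of local factors, for all $n$ outside a set of arbitrarily small upper density. We also find the best bound in terms of $n$ and $P(n)$ alone, up to a constant in the exponent (Theorem \ref{smooth}). Combined with a theorem of Suk and Tomon \cite{ST}, it gives
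\[
\log d_F(n)=O\bigl((\log n)^{3/4}(\log P(n))^{1/4}\bigr).
\]
Thus if $n$ is the product of all primes up to a given bound, the two local factors of \cite{GSS} can be replaced by $n^{1-o(1)}$ factors. Some exceptional degrees are unavoidable in the formula $d_F(n)=D(n)$, as we show at the end.

The closest result after \cite{GSS} is Sonn's observation \cite{So} that Shafarevich's method realizes solvable groups with all decomposition groups cyclic. This does not say how short the cycles can be, and we know of no earlier work on the optimal values of $d_F(n)$ and $c_F(n)$. Our groups are subgroups of the generalized wreath products of \cite{BPRS}. The classification of finite simple groups is used only in Lemma \ref{sparse}, and is not needed for the upper bounds on $d_F(n)$.

\section{Groups with short cycles}

By a \emph{poset of degree $n$} we mean a finite partially ordered set $X$ whose elements $i$ carry prime labels $p_i$, with $\prod p_i=n$, such that

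\smallskip
1) two elements with the same label are comparable whenever they have a common strict upper bound.
\smallskip

\noindent For $S\subseteq X$ put $w(S)=\prod_p p^{a_p}$, where $a_p$ is the largest size of a chain in $S$ all of whose labels are $p$. Thus $w(S)$ divides $\prod_{i\in S}p_i$, with equality if the labels are distinct. Let $D(X)$ be the maximum of $w(S)$ over the independent sets $S$, and let $D(n)$ be the minimum of $D(X)$ over the posets of degree $n$.

For a lower set $I\subseteq X$ put $\Omega_I=\prod_{i\in I}\Z/p_i$. Write $\Omega=\Omega_X$, and let $x_I$ be the projection of $x\in\Omega$ to $\Omega_I$. Put $(j)=\{i:i\prec j\}$ and $[j]=(j)\cup\{j\}$. An \emph{$i$-line} is a set of $p_i$ points obtained by varying the $i$th coordinate alone. Let $V_j$ be the group of functions $\Omega_{(j)}\to\Z/p_j$ which sum to zero on every $i$-line, for every $i$ covered by $j$. Let $G(X)$ be the set of permutations $g$ of $\Omega$ of the form
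\[
(gx)_j=x_j+f_j(x_{(j)}),\qquad f_j\in V_j .
\]

Such a $g$ acts on $\Omega_I$ for each lower set $I$. If $j$ covers $i$, then $i$ is maximal in $(j)$, so $g$ permutes the $i$-lines of $\Omega_{(j)}$ and preserves $V_j$. It follows that $G(X)$ is a group. We identify $V_j$ with the subgroup on which $f_i=0$ for all $i\ne j$. Number the elements of $X$ so that $i\prec j$ implies $i<j$, and put $G_j=V_1\cdots V_j$. Then $G_j=V_j\rtimes G_{j-1}$, so $G(X)$ is solvable.

Given $a\in\Omega_{(j)}$, the product of the functions $1_{x_i=a_i}-1_{x_i=a_i+1}$, over the $i$ covered by $j$, lies in $V_j$ and has value $1$ at $a$. Hence $G(X)$ is transitive of degree $n$.

\begin{lemma}\label{cycles}
Every cycle of every element of $G(X)$ has length at most $D(X)$.
\end{lemma}

\begin{proof}
Fix $g$ and $x$. For a lower set $I$, let $\ell_I$ be the length of the cycle of $g$ through $x_I$. Then $\ell_{I\cup J}$ is the least common multiple of $\ell_I$ and $\ell_J$. If $I$ and $I\cup\{j\}$ are lower sets, then $g^{\ell_I}$ acts by a translation on the $j$th coordinate of the points above $x_I$, so $\ell_{I\cup\{j\}}/\ell_I$ is $1$ or $p_j$.

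Let $S$ be the set of $j$ with $\ell_{[j]}=p_j\ell_{(j)}$. Since $\ell_{(j)}$ is the least common multiple of the $\ell_{[i]}$ with $i\prec j$, induction shows that $\ell_{[j]}$ divides $w(S\cap[j])$. Hence $\ell_X$ divides $w(S)$. It remains to show that $S$ is independent.

Let $j$ cover $i\in S$, and let $I$ be the lower set $(j)\setminus\{i\}$. By 1), no element of $I\setminus(i)$ has label $p_i$, so $\ell_I/\ell_{(i)}$ is prime to $p_i$. Now $g^{\ell_{(i)}}$ translates the $i$th coordinate above $x_{(i)}$ nontrivially, hence so does $u=g^{\ell_I}$. As $u$ fixes $x_I$, its cycle through $x_{(j)}$ is an $i$-line, and $\ell_{(j)}=p_i\ell_I$. The element $u^{p_i}$ adds to $x_j$ the sum of a member of $V_j$ over this line, which is zero. Thus $j\notin S$.
\end{proof}

\section{Global fields}

A polynomial with Galois group $G(X)$ has small factors at the unramified primes, by Lemma \ref{cycles}. To control the others we arrange that a prime which ramifies at one step of the construction splits at all the other steps. This is the classical device of Scholz, Reichardt and Shafarevich, used for related purposes in \cite{GSS} and \cite{So}. For number fields we could quote \cite{So}. The following short argument works in every characteristic.

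\begin{lemma}\label{embed}
Let $K/F$ be a finite Galois extension of global fields with group $Q$, let $\ell$ be a prime, and let $V$ be a finite $\F_\ell[Q]$-module. Let $\Sigma$ be a finite set of primes of $F$ containing the archimedean primes and those which ramify in $K$. Then $K/F$ embeds in a Galois extension $L/F$ with group $V\rtimes Q$ such that

{\rm 2)} each decomposition group of $L/F$ over a prime in $\Sigma$ is conjugate to a decomposition group of $K/F$, viewed as a subgroup of the complement $Q$;

{\rm 3)} each prime outside $\Sigma$ which ramifies in $L$ has its decomposition groups in $V$.
\end{lemma}

\begin{proof}
The conditions pass to quotients of $V$, so we may assume $V=\F_\ell[Q]^r$. We will make all primes of $K$ over $\Sigma$ split completely in $L$, so we are free to enlarge $\Sigma$. We may then assume that $\Sigma\neq\emptyset$ and that the idele group of $K$ is $K^*J$, where
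\[
J=\prod_{v\text{ over }\Sigma}K_v^*\times\prod_{v\text{ not over }\Sigma}U_v
\]
and $U_v$ is the group of local units. The group $K^*\cap J$ of $\Sigma$-units is generated by fewer than $t$ elements, for some $t$.

Choose $t$ primes of $F$ outside $\Sigma$ which split completely in $K(\mu_\ell)$, or in $K$ if $\ell$ is the characteristic. Choose one prime $v$ of $K$ over each. In either case $U_v$ has a continuous character onto $\Z/\ell$. Some nontrivial linear combination of these $t$ characters vanishes on $K^*\cap J$, and so defines a character of order $\ell$ of the idele class group. By class field theory \cite{AT}, it corresponds to a cyclic extension of $K$ of degree $\ell$. This extension is split over $\Sigma$, unramified outside the chosen $v$, and ramified at one of them at least.

Construct $r$ such extensions from disjoint sets of primes of $F$, and let $L$ be the composite of all their conjugates over $F$. Each of these $r|Q|$ fields is ramified at a prime where all the others are unramified. Hence $\mathrm{Gal}(L/K)\cong V$ as a $Q$-module. Since $V$ is free, $H^2(Q,V)=0$, so $\mathrm{Gal}(L/F)=V\rtimes Q$.

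A prime outside $\Sigma$ which ramifies in $L$ splits completely in $K$, which gives 3). A decomposition group $Z$ over $\Sigma$ meets $V$ trivially and maps onto a decomposition group $Z_0\le Q$. Both $Z$ and $Z_0$ are complements to $V$ in $VZ_0$. They are conjugate because $H^1(Z_0,V)=0$.
\end{proof}

\begin{theorem}\label{upper}
For every global field $F$ and every $n>1$, there is a separable irreducible $f\in F[x]$ of degree $n$ whose irreducible factors over every completion of $F$ have degree at most $D(n)$. Thus $d_F(n)\le D(n)$ and $c_F(n)\ge n/D(n)$.
\end{theorem}

\begin{proof}
Choose $X$ with $D(X)=D(n)$. Applying Lemma \ref{embed} to $G_j=V_j\rtimes G_{j-1}$ for $j=1,2,\dots$ in turn, we realize $G(X)$ over $F$ so that each decomposition group is cyclic or is conjugate to a subgroup of some $V_j$. In the first case its orbits on $\Omega$ have length at most $D(X)$, by Lemma \ref{cycles}. In the second they have length at most $p_j\le D(X)$, since $V_j$ changes only the $j$th coordinate. Take for $f$ the minimal polynomial of a generator of the fixed field of a point stabilizer.
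\end{proof}

Placing one element with label $P=P(n)$ below all the others, and leaving these incomparable, we see that $D(n)\le\max(P,n/P)$. This already contains the theorem of \cite{GSS}. It also shows that $d_F(n)=P(n)$ whenever $P(n)\ge\sqrt n$.

\section{Lower bounds}

We now show that, for suitable $n$, no transitive group has shorter cycles than the best of the groups $G(X)$. Call a transitive group \emph{minimal} if it has no proper transitive subgroup. Let $E$ be the set of integers $e$ for which there is a nonabelian simple primitive group of degree $e$ other than $A_e$.

\begin{lemma}\label{minimal}
Let $p_0\ge7$, and suppose that no $e\in E$ with $e\ge p_0$ divides $n$. If $G$ is a minimal transitive group of degree dividing $n$, then every nonabelian composition factor of $G$ embeds in $S_{p_0-1}$.
\end{lemma}

\begin{proof}
We use induction on the degree. Let $N$ be a minimal normal subgroup, and $N'$ the kernel of the action on the $N$-orbits. No proper subgroup containing $N$ is transitive on these orbits. Hence $G/N'$ is minimal transitive, and $N'/N$ lies in the Frattini subgroup of $G/N$ and is nilpotent. So it suffices to rule out $N=T_1\times\dots\times T_r$, where the $T_i$ are copies of a nonabelian simple group $T$ which does not embed in $S_{p_0-1}$.

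As $T_i$ is subnormal, the index of each point stabilizer $(T_i)_\omega$ divides $n$. Suppose that this stabilizer is proper, and let $M$ be a maximal subgroup of $T_i$ containing it. The index $e$ of $M$ is at least $p_0$ and divides $n$, so $T\cong A_e$ and $M\cong A_{e-1}$. If $(T_i)_\omega\ne M$, then $M$ has a maximal subgroup of index $e'\ge e-1$ with $ee'\mid n$. If $e'\ge e$, then $e'\in E$. If $e'=e-1$, then $n$ is divisible by $\binom e2$, which lies in $E$ because $A_e$ is primitive on pairs. Both are impossible.

Thus each $(T_i)_\omega$ is $T_i$ or a natural $A_{e-1}$. These subgroups are self-normalizing in $T_i$ and are normalized by $N_\omega$, so $N_\omega=\prod(T_i)_\omega$.

Choose a proper transitive subgroup $C<A_e$ which is normalized by an odd permutation. For prime $e$ take $C$ generated by an $e$-cycle, and for $e=ab$ with $a,b>1$ take $(S_a\wr S_b)\cap A_e$. Since $\mathrm{Aut}(A_e)=S_e$, the group $G$ permutes the $N$-conjugates of $C^r\le N$. Hence $G=N\cdot N_G(C^r)$. Also $C^r$ is transitive on each $N$-orbit. Therefore $N_G(C^r)$ is a proper transitive subgroup, a contradiction.
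\end{proof}

\begin{theorem}\label{lower}
Let $n=ms$, where $m$ is a product of $k\ge1$ distinct primes, the least of which is $p_0\ge7$. Suppose that

{\rm 4)} $q\nmid p-1$ for all primes $p,q$ dividing $m$;

{\rm 5)} $s<p_0$;

{\rm 6)} no $e\in E$ with $e\ge p_0$ divides $n$.

\noindent Then every transitive group of degree $n$ has an element with a cycle of length at least $D(m)$, and an element with at most $2^kn/D(m)$ cycles. Consequently $d_F(n)\ge D(m)$ and $c_F(n)\le2^kn/D(m)$ for every global field $F$.
\end{theorem}

\begin{proof}
The last assertion follows from the first by Chebotarev's density theorem. Let $G$ be transitive on a set $\Omega$ of size $n$. We may assume that $G$ is minimal. Let $\pi$ be the set of primes dividing $m$.

\smallskip
\emph{Step 1. The Sylow subgroups.}
By Lemma \ref{minimal}, the nonabelian simple sections of $G$ have order prime to $m$. Let $R$ be a section of $G$ which is a primitive group of degree $e\mid n$. If some $q\in\pi$ divides $e$, then a minimal normal subgroup of $R$ has order divisible by $q$, so it is abelian. Then $e=q$ and $R\le\AGL_1(q)$. Otherwise $e\le s<p_0$. In view of 4), a prime $p\in\pi$ divides $|R|$ only if $e=p$. A transitive group embeds in the iterated wreath product of the primitive groups arising from a maximal chain of blocks. We conclude:

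\smallskip
(a) If $G_\omega\le L\le L'\le G$ and $p\in\pi$ does not divide $[L':L]$, then every $p$-element of $L'$ lies in $L$.
\smallskip

Fix a maximal chain of $G$-invariant partitions of $\Omega$. For $p\in\pi$ there is exactly one step at which each block of the coarser partition $\Omega_p^-$ consists of $p$ blocks of the finer partition $\Omega_p$. By (a), a $p$-element acts trivially on $\Omega_p^-$, and it fixes a point $\omega$ as soon as it fixes the block of $\omega$ in $\Omega_p$. So the kernel $R_p$ of $G$ on $\Omega_p$ has order prime to $p$. The kernel on $\Omega_p^-$, taken modulo $R_p$, embeds in a direct power of $\AGL_1(p)$.

Hence $G/R_p$ has a normal elementary abelian Sylow $p$-subgroup $V_p=Q_p/R_p$. It acts trivially on $\Omega_p^-$ and has orbits of length $p$ on $\Omega_p$. Let $B_p(\omega)$ be the hyperplane of $V_p$ which fixes the block of $\omega$ in $\Omega_p$. We have shown:

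\smallskip
(b) A $p$-element fixes $\omega$ if and only if its image in $V_p$ lies in $B_p(\omega)$.
\smallskip

We claim that $V_p$ is an irreducible $G$-module. Let $Q/R_p$ be a nonzero submodule, and let $Y/R_p$ be a complement to $V_p$ in $G/R_p$ (Schur--Zassenhaus). The index of $YQ$ is a power of $p$, so its orbits on $\Omega$ have lengths divisible by $n/p$. These lengths are also divisible by $p$, since all orbits of $Q$ on $\Omega_p$ have length $p$. So $YQ$ is transitive, and minimality gives $Q=Q_p$.

We will repeatedly use the following consequence of 4). If an element of $G$ has order divisible only by primes in $\pi$, and preserves the kernel of a linear form on $V_p$, then it fixes that form.

\smallskip
\emph{Step 2. The partial order.}
Let $C_p$ be the kernel of $G$ on $V_p$. For $p,q\in\pi$ write $q\prec p$ if $q$ divides $[G:C_p]$. This relation is irreflexive, since $Q_p\le C_p$.

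Suppose $q\prec p$. The image of $C_p\cap Q_q$ in $V_q$ is a proper submodule, hence zero. So $[C_p,Q_q]\le R_q$, that is, $C_p\le C_q$. It follows that $\prec$ is transitive, and so is a partial order. Moreover:

\smallskip
(c) If $q\prec p$, then a $q$-element which preserves $B_p(\omega)$ fixes $\omega$.
\smallskip

\noindent Indeed, let $L\ge G_\omega$ be the stabilizer of $B_p(\omega)$. If $q\nmid[G:L]$, then by (a) every $q$-element preserves all the hyperplanes $B_p(\omega')$. It then fixes the forms defining them. These span the dual space $V_p^*$, contrary to $q\prec p$. Hence $q\mid[G:L]$, so $q\nmid[L:G_\omega]$, and (a) gives (c).

By the definition of $D(m)$, there is a set $S\subseteq\pi$, independent for $\prec$, with $w(S)=\prod_{p\in S}p\ge D(m)$.

\smallskip
\emph{Step 3. Linear independence.}
Let $p\in S$, and let $\lambda\in V_p^*$ have kernel $B_p(\omega)$. Let $x\in G$ have order divisible only by primes in $S$. We claim that the distinct members of the orbit $\langle x\rangle\lambda$ are linearly independent.

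Let $M$ be the set of primes covered by $p$, and let $N$ be the normal subgroup generated by all $q$-elements with $q\in M$. As $M$ is an antichain, $N$ acts trivially on $V_q$ for each $q\in M$. So $B_q(g\omega)=B_q(\omega)$ for $g\in N$. The $N$-module $V_p^*$ is semisimple, because $p\nmid[G:C_p]$. Let $W$ be the span of $N\lambda$, let $U$ be an irreducible $N$-submodule of $W$, and let $N_U$ be the kernel of $N$ on $U$.

We show that for $q\in M$ the image of $N_U\cap Q_q$ in $V_q$ is exactly $B_q(\omega)$. Each member of $B_q(\omega)$ is the image of a $q$-element. By (b) this element fixes every point $g\omega$ with $g\in N$, hence every form $g\lambda$, and so it lies in $N_U$. If the image were all of $V_q$, then $N_U$ would contain a Sylow $q$-subgroup of $N$, and hence every $q$-element of $G$. But the $q$-elements generate a normal subgroup of $G$ which acts nontrivially on the irreducible module $V_p^*$, and so fixes no nonzero vector.

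Thus the isomorphism type of $U$ determines $B_q(\omega)$. The same argument applies to $y\omega$ and $yW$ for any $y\in G$. Consequently, if $W$ and $yW$ have an irreducible constituent in common, then $y$ preserves $B_q(\omega)$ for all $q\in M$.

Now let $y$ be a power of $x$ with $y\lambda\ne\lambda$. For some $r\in S$ the $r$-part $y_r$ of $y$ moves $\lambda$. Then $r\prec p$, and $y_r$ moves $\omega$. Since $S$ is independent, $r\notin M$, so $r\prec q$ for some $q\in M$. By (c), $y_r$ does not preserve $B_q(\omega)$, and hence neither does $y$. So $W$ and $yW$ have no common constituent. The distinct forms $x^t\lambda$ therefore lie in sums of disjoint sets of isotypic components of $V_p^*$, which proves the claim.

\smallskip
\emph{Step 4. A random element.}
Write $\ell(x,\omega)$ for the length of the cycle of $x$ through $\omega$. Suppose the order of $x$ involves only primes in $\pi$. Then it is squarefree, and $\ell(x,\omega)$ is the product of the primes $r$ such that $x_r$ moves $\omega$. By (b), these are the $r$ such that $x_r$ moves the block of $\omega$ in $\Omega_r$.

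Start with $x=1$, and treat the primes $p\in S$ in the order in which the partitions $\Omega_p$ become finer. Suppose the order of $x$ involves only the primes already treated. Choose $v\in V_p$ uniformly at random. The order of $vx\in G/R_p$ involves only those primes and $p$, so $vx$ has a lift $x'\in G$ with the same property.

Fix $\omega$, put $\ell=\ell(x,\omega)$, and let $\lambda$ be as in Step 3. The elements $x$ and $x'$ act in the same way on $\Omega_r$ for each earlier prime $r$. So $\ell(x',\omega)$ is $\ell$ or $p\ell$, and it is $\ell$ exactly when $(vx)^\ell$ fixes the block of $\omega$ in $\Omega_p$. Now
\[
(vx)^\ell=v\,(xvx^{-1})\cdots(x^{\ell-1}vx^{1-\ell})\,x^\ell ,
\]
and $x^\ell$ fixes $\omega$. So the condition is that the form $\sum_{t=0}^{\ell-1}x^{-t}\lambda$ vanish at $v$. As $x^\ell$ fixes $\lambda$, this form is the sum of the orbit $\langle x\rangle\lambda$ multiplied by a divisor of $\ell$. It is nonzero, by Step 3 and because $p\nmid\ell$.

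Therefore $\ell(x',\omega)=p\ell$ with probability $1-1/p$, and the expected value of $1/\ell(x',\omega)$ is less than $2/(p\ell)$. Replace $x$ by $x'$ and continue. The final element has a cycle of length $w(S)$ with positive probability. Its number of cycles is $\sum_\omega1/\ell(x,\omega)$, whose expected value is at most $2^{|S|}n/w(S)$.
\end{proof}

\section{Almost all degrees}

We will apply Theorem \ref{lower} with $m$ the product of the largest few primes of $n$. We must show that 6) usually holds, and that the remaining primes can usually be added to the poset at no cost. The proof of part (ii) of the first lemma follows the idea of Erd\H os and Wagstaff \cite{EW}, who treated divisors of the form $\ell-1$.

\begin{lemma}\label{sparse}
{\rm(i)} Apart from the numbers $\ell+1$ with $\ell$ prime, $E$ has $O(\sqrt x)$ members up to $x$.

{\rm(ii)} For fixed $\eta>0$, only $o(x)$ integers $n\le x$ have a divisor in $E$ exceeding $x^\eta$.
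\end{lemma}

\begin{proof}
Cameron, Neumann and Teague \cite{CNT} proved that the number of $e\le x$ which are degrees of a primitive group other than $A_e$ and $S_e$ is $2\pi(x)+O(\sqrt x)$. The main term is accounted for by the numbers $\ell$ and $\ell+1$ with $\ell\geq5$ prime. By \cite{Gu}, a prime in $E$ is $11$, $23$, or of the form $(q^a-1)/(q-1)$ with $q$ a prime power. If $a=2$ then $q$ is a power of $2$, so there are $O(\sqrt x)$ such primes up to $x$. This proves (i).

By (i), in (ii) we need only count the $n=(\ell+1)b\le x$ with $\ell$ prime and $\ell+1>x^\eta$. Put $y=\exp((\log x)^{0.9})$ and $z=\log\log x$. Let $\nu$ count prime factors with multiplicity. By Mertens' theorem the primes $\ell>x/y$ contribute $O(x\log y/\log x)=o(x)$, and the remaining $\ell$ satisfy $\sum1/\ell=O_\eta(1)$.

By the Hardy--Ramanujan theorem we may assume $\nu(n)\le1.2z$, so that $\nu(b)\le0.6z$ or $\nu(\ell+1)\le0.6z$. Since $\log\log(x/\ell)\ge0.9z$, the same theorem shows that the first case occurs for $o(x/\ell)$ values of $b$, uniformly in $\ell$. The number of distinct prime factors of $\ell+1$ has normal order $\log\log\ell$ on the primes \cite{Ha}. So by partial summation the primes in the second case satisfy $\sum1/\ell=o(1)$. Each case contributes $o(x)$.
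\end{proof}

For positive reals $t_1,\dots,t_k$ put
\[
\delta(t_1,\dots,t_k)=\min_\prec\ \max_{S\text{ independent}}\ \sum_{i\in S}t_i ,
\]
the minimum being over the partial orders on $\{1,\dots,k\}$. Thus $\log D(p_1\cdots p_k)=\delta(\log p_1,\dots,\log p_k)$ for distinct primes $p_i$.

Let $t_1\ge t_2\ge\cdots\ge0$ be summable, and put $\delta=\delta(t_1,\dots,t_k)$ and $\tau=\sum_{i>k}t_i$. We call the sequence \emph{$k$-separated} if

\smallskip
7) $\tau<t_k$;

8) there is an $i\le k$ such that $\sum_{j\in T}t_j\notin[\delta-\tau,\delta]$ for all $T\subseteq\{1,\dots,k\}\setminus\{i\}$.
\smallskip

Let $\xi_1>\xi_2>\cdots$ be the points of the Poisson process on $(0,\infty)$ with intensity $t^{-1}e^{-t}dt$. Their sum is almost surely finite, and on dividing by it we obtain the Poisson--Dirichlet distribution \cite[Chapter 9]{Ki}.

\begin{lemma}\label{PD}
A Poisson--Dirichlet sequence is almost surely $k$-separated for some $k$.
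\end{lemma}

\begin{proof}
The property is invariant under scaling, so we work with the $\xi_i$. Let $k_j$ be the number of points exceeding $e^{-j}$. By the strong law of large numbers, $k_j/j\to1$ almost surely.

Let $A_j$ be the event that there is no point in $(e^{-j}/4,e^{-j}]$ and that the points up to $e^{-j}/4$ have sum less than $e^{-j}$. The two conditions are independent. The first has probability at least $1/4$, and the second at least $3/4$ by Markov's inequality. So infinitely many $A_j$ occur with probability at least $3/16$. By Kolmogorov's zero-one law they do so almost surely.

Let $\xi'$ be a family of at most $1.2j$ positive reals, let $\Sigma$ be its set of subset sums, and put $\psi(t)=\delta(t,\xi')$. Define
\[
B_j(\xi')=\{t>0:\ \psi(t)\in t+\Sigma\ \text{ and }\ \psi(t)\in\Sigma+[0,e^{-j}]\}.
\]
For larger families let $B_j(\xi')$ be empty. The function $\psi$ is continuous, nondecreasing and piecewise linear, with finitely many pieces of slope $0$ or $1$. On a piece of slope $0$, only finitely many $t$ satisfy $\psi(t)\in t+\Sigma$. The pieces of slope $1$ are mapped isometrically onto nonoverlapping intervals. Hence the measure of $B_j(\xi')$ is at most that of $\Sigma+[0,e^{-j}]$, which is at most $2^{1.2j}e^{-j}$.

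Call a point $t$ of the process \emph{$j$-bad} if $t\in B_j(\xi')$, where $\xi'$ consists of the other points exceeding $e^{-j}$. By Mecke's formula \cite[Theorem 4.1]{LP}, the expected number of $j$-bad points exceeding $\eta>0$ is at most $\eta^{-1}2^{1.2j}e^{-j}$. This is summable in $j$, since $2^{1.2}<e$. So almost surely, for every $\eta>0$, there is no $j$-bad point exceeding $\eta$ once $j$ is large.

Given such a realization, choose $\eta$ so that the points up to $\eta$ have sum less than $\xi_1$. Choose a large $j$ for which $A_j$ occurs, and put $k=k_j\le1.2j$. Then $\tau<e^{-j}<\xi_k$, which is 7). The number $\delta$ is a subset sum of $\xi_1,\dots,\xi_k$ and is at least $\xi_1$, so the subset contains some $\xi_i>\eta$. As $\xi_i$ is not $j$-bad, no subset sum omitting $\xi_i$ lies in $[\delta-e^{-j},\delta]$. This gives 8).
\end{proof}

\begin{theorem}\label{almost}
For all $n$ outside a set of density zero,
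\[
d_F(n)=D(n)\quad\text{for every global field }F.
\]
Moreover, for each $\varepsilon>0$ there is a constant $C$ such that, for all $n$ outside a set of upper density at most $\varepsilon$,
\[
n/D(n)\le c_F(n)\le Cn/D(n)\quad\text{for every global field }F.
\]
\end{theorem}

\begin{proof}
Let $P_1\ge P_2\ge\cdots$ be the prime factors of $n$ with multiplicity, followed by $1$'s, and put $t_i=\log P_i/\log n$. Billingsley \cite{Bi} proved that for $n$ uniformly distributed in $[2,x]$, any fixed initial segment of $(t_i)$ converges in distribution, as $x\to\infty$, to that of a Poisson--Dirichlet sequence. For sequences with sum $1$, being $k$-separated is an open condition on $t_1,\dots,t_k$. By Lemma \ref{PD} there are therefore $k_0$ and $\eta>0$ such that, outside a set of $n$ of upper density at most $\varepsilon$, the sequence $(t_i)$ is $k$-separated for some $k\le k_0$ with $t_k>2\eta$.

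Consider such $n$ with $\sqrt x<n\le x$. Put $m=P_1\cdots P_k$ and $s=n/m$. Then $P_k>x^\eta$, and $s<P_k$ by 7). We discard the $n$ which are divisible by $p^2$, or by $pq$ with $q\equiv1\pmod p$, for primes $q$ and $p>x^\eta$. There are $O(x^{1-\eta}\log x)$ of these. We also discard the $o(x)$ integers of Lemma \ref{sparse}(ii). For large $x$, Theorem \ref{lower} applies to all the remaining $n$, and gives
\[
d_F(n)\ge D(m),\qquad c_F(n)\le2^{k_0}n/D(m).
\]

We claim that $D(n)\le D(m)$. Take an optimal order on the primes of $m$, and let $i$ be as in 8). For each prime factor of $s$, counted with multiplicity, adjoin a new maximal element with that label, which covers $P_i$ and nothing else. Labels are repeated only among the new elements, so 1) holds.

An independent set $S$ containing $P_i$ contains no new element, so $w(S)\le D(m)$. If $S$ omits $P_i$, then the product of its old elements is at most $D(m)$. By 8) this product is less than $D(m)/s$, so again $w(S)\le D(m)$. This proves the claim.

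By Theorem \ref{upper} we now have $D(n)\le D(m)\le d_F(n)\le D(n)$, so equality holds throughout. This gives the second assertion with $C=2^{k_0}$. The first follows because $\varepsilon$ is arbitrary.
\end{proof}

\section{Degrees without large prime factors}

Let $h(k)$ be the least $h$ such that some poset with $k$ elements has no independent set of more than $h$ elements. The graph of covering pairs (the Hasse diagram) has no triangle, and a triangle-free graph on $k$ vertices has an independent set of size at least $c\sqrt{k\log k}$, with $c>0$ absolute \cite{AKS}. So $h(k)\ge c\sqrt{k\log k}$. Suk and Tomon \cite{ST} proved that $h(k)=O(k^{3/4})$.

\begin{theorem}\label{smooth}
For $n>1$ put $P=P(n)$ and $k=\lceil\log n/\log P\rceil$. Then for every global field $F$,
\[
d_F(n)\le D(n)\le P^{6h(k)} .
\]
Conversely, for each $k\geq1$ there are infinitely many $n$ with this value of $k$ such that, for every $F$,
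\[
d_F(n)=D(n)\ge(P/2)^{h(k)}\qquad\text{and}\qquad c_F(n)\le4^kn/P^{h(k)} .
\]
\end{theorem}

\begin{proof}
Let $Y$ be a poset with $k$ elements whose independent sets have size at most $h=h(k)$. Put $T=\lceil k/(2h)\rceil$. Antichains are independent, so by Dilworth's theorem $Y$ is a union of at most $h$ disjoint chains. Cut these into \emph{pieces} of exactly $T$ elements. At most $h(T-1)<k/2$ elements are left over. We treat the primes $p$ dividing $n$ one at a time, according to the exponent $a$ of $p$ in $n$.

\smallskip
\emph{Case 1. $a>T$.} We represent $p$ by $a$ elements which are comparable to nothing else. These primes together contribute to any $w(S)$ at most their product, which is at most $n^{1/T}\le P^{2h}$.

\smallskip
\emph{Case 2. $a\le T$.} We assign $p$ to $a$ distinct elements of one piece. The \emph{load} of an element of $Y$ is the sum of $\log q$ over the primes $q$ assigned to it so far. The total load is at most $k\log P$, so some piece contains an element of load at most $2\log P$. Assign $p$ to the $a$ least loaded elements of that piece. This rule preserves the property that the loads within a piece differ by at most $\log P$. Hence no load ever exceeds $4\log P$.

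\smallskip
Let $X$ consist of the elements of Case 1 and the pairs $(p,y)$ with $p$ assigned to $y$. Give $(p,y)$ the label $p$, and put $(p,y)\prec(p',y')$ if $y\prec y'$. The pairs with a given label form a chain, so $X$ is a poset of degree $n$. If $y'$ covers $y$, then $(p',y')$ covers $(p,y)$. So an independent set of $X$ involves at most $h$ elements of $Y$, and $D(X)\le P^{4h}P^{2h}$. With Theorem \ref{upper} this proves the first assertion.

For the converse, let $n$ be a product of $k$ distinct primes in $[y,2y]$, with $y$ large. Then $\lceil\log n/\log P\rceil=k$, and 4) holds for $m=n$. All divisors of $n$ are odd. By Lemma \ref{sparse}(i), the number of choices for which a product of $j\geq1$ of the primes lies in $E$ is $O_k(y^{j/2}(y/\log y)^{k-j})$. This is $o((y/\log y)^k)$, so most choices satisfy 6). For these, Theorems \ref{upper} and \ref{lower} give $d_F(n)=D(n)$ and $c_F(n)\le2^kn/D(n)$. Finally $D(n)\ge y^{h(k)}\ge(P/2)^{h(k)}$.
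\end{proof}

\begin{corollary}
Uniformly in $F$ and $n$,
\[
\log P(n)\le\log d_F(n)=O\bigl((\log n)^{3/4}(\log P(n))^{1/4}\bigr).
\]
In particular, along any sequence of degrees, $d_F(n)=n^{o(1)}$ if and only if $P(n)=n^{o(1)}$. \qed
\end{corollary}

Theorem \ref{smooth} shows that the exponents $3/4$ and $1/4$ can be replaced by $\theta$ and $1-\theta$ if and only if $h(k)=O(k^\theta)$. The best exponent is thus exactly the one in the extremal problem for Hasse diagrams, which we do not solve here.

We end by showing that the formula $d_F(n)=D(n)$ is false for some $n$. Let $n=r!$. By \cite{Os}, the splitting field of $x^r-x-1$ over $\Q$ has group $S_r$, and its inertia groups have order at most $2$. Each decomposition group therefore has order at most twice the largest order of an element of $S_r$. By Landau's theorem \cite{La} on this largest order,
\[
\log d_{\Q}(r!)\le(1+o(1))\sqrt{r\log r}.
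\]
On the other hand, in any poset of degree $r!$ the primes in $(r/2,r]$ label about $r/(2\log r)$ elements. By \cite{AKS} these contain an independent set of size at least $c'\sqrt r$, for some constant $c'>0$. Hence $\log D(r!)\ge c'\sqrt r\log(r/2)$, and so
\[
\log d_\Q(r!)/\log D(r!)\to0 .
\]
The exceptional set in Theorem \ref{almost} is therefore infinite. We have not determined $d_F(n)$ on this set, nor whether $c_F(n)$ is exactly $n/D(n)$ for almost all $n$.

\end{document}
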